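# A converse theorem for the crossing equations of Fuchsian groups with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract:** This note characterizes the spaces $L^2(\Gamma\backslash G)$, for all lattices $\Gamma$ in $G=\mathrm{PSL}(2,\mathbb R)$, by the four-point crossing equations of the conformal bootstrap. Adve obtained such a characterization under the assumption that the whole spectrum is discrete, which excludes every group with cusps. We assume only that the holomorphic discrete series have finite multiplicities, and we show that this assumption cannot be omitted. The equations among holomorphic forms alone already produce the lattice.

2020 Mathematics Subject Classification: 11F70, 22E40.

**1.** We first fix the notation and collect the standard facts to be used.

Let $G=\mathrm{PSL}(2,\mathbb R)$ and $K=\mathrm{PSO}(2)$. In the Lie algebra $\mathfrak g$ and its complexification put
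$$
\mathbf e=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad
\mathbf f=\begin{bmatrix}0&0\\1&0\end{bmatrix},\quad
\mathbf h=\tfrac12\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\mathbf v=\tfrac12(\mathbf e+\mathbf f),
$$
$$
W=\tfrac1{2i}(\mathbf e-\mathbf f),\qquad R=\mathbf h+i\mathbf v,\qquad L=\mathbf h-i\mathbf v .
$$
Then $[W,R]=R$, $[W,L]=-L$, $[R,L]=2W$, and the Casimir element is
$$
\Delta=-\mathbf h^2-\tfrac12(\mathbf{ef}+\mathbf{fe})=-RL-W^2+W .
$$
For $x\in G$, let $\|x\|^2=2\cosh r(x)$, $r(x)\ge0$, be the sum of the squares of the entries. The radial part of the Haar measure is $\sinh r\,dr$.

Throughout, $\pi$ is a unitary representation of $G$ on a separable Hilbert space $H$, commuting with an antiunitary involution $\alpha\mapsto\bar\alpha$. We assume that the invariant vectors are the multiples of a unit vector $1=\bar1$. We write $\langle\,,\rangle$ for the inner product, $(\alpha,\beta)=\langle\alpha,\bar\beta\rangle$, and $H^\infty$ for the smooth vectors. The theorem of Howe and Moore [7] gives
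$$
\langle\pi(x)\alpha,\beta\rangle\to\langle\alpha,1\rangle\langle1,\beta\rangle\qquad(x\to\infty).
$$

A vector $F\in H^\infty$ has *weight* $2p$ if $WF=pF$. Since $R^*=-L$, we then have
$$
\|RF\|^2=\|LF\|^2+2p\|F\|^2. \tag{1}
$$
For $p\ge2$, let $S_p$ be the space of vectors of weight $2p$ killed by $L$, and $P_p$ the orthogonal projection onto it. Each nonzero $h\in S_p$ generates a copy of the discrete series representation $D_p^+$. This has an orthogonal basis $h_0=h,h_1,\dots$ with
$$
Rh_j=\kappa_jh_{j+1},\qquad Lh_{j+1}=-\kappa_jh_j,\qquad \kappa_j=\sqrt{(j+1)(2p+j)} .
$$
We have $|\langle\pi(x)h,h\rangle|=\|h\|^2\cosh^{-2p}(r(x)/2)$, which is integrable over $G$. Hence $P_p=\pi(\psi_p)$, where $\psi_p\in L^1(G)$ is the conjugate matrix coefficient normalized by the formal degree. Also $h=\pi(\omega)h$ for a suitable $\omega\in C_c^\infty(G)$, supported near $K$ and equivariant under $K$ on both sides.

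By Bargmann's classification [2], $\Delta\ge0$ on every irreducible unitary representation except $D_p^+$ and its conjugate $D_p^-$, $p\ge2$, on which $\Delta=-p(p-1)$. In weight $2p$, the operator $L^*L=\Delta+p(p-1)$ is therefore at least $2p-2$ on the orthogonal complement of $S_p$. Thus
$$
\|F\|^2\le\|P_pF\|^2+\frac{\|LF\|^2}{2p-2}\qquad(WF=pF,\ p\ge2). \tag{2}
$$
Finally, let $\mathcal N$ be the linear span of $1$ and all $R^jS_p$ with $j\ge0$, $p\ge2$.

**2.** We now state the problem. Let $\mathcal D\subset H$ be a subspace which contains $1$ and is stable under conjugation. A *multiplication* on $\mathcal D$ is a symmetric bilinear map $\mathcal D\times\mathcal D\to H$ with $1\alpha=\alpha$ and $\overline{\alpha\beta}=\bar\alpha\bar\beta$, which satisfies the *crossing equation*
$$
(\alpha\beta,\gamma\delta)=(\alpha\gamma,\beta\delta).
$$
In particular $(\alpha\beta,\gamma)=(\alpha,\beta\gamma)$. Products need not lie in $\mathcal D$, so a product of three vectors has no meaning a priori. We consider two cases.

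- A *full system* is a multiplication on a dense $G$-stable subspace $\mathcal D$ such that $\pi(x)(\alpha\beta)=\pi(x)\alpha\cdot\pi(x)\beta$. No continuity is assumed.
- A *holomorphic system* is a multiplication on $\mathcal N+\overline{\mathcal N}$, with values in $H^\infty$, for which $\mathfrak g$ obeys the Leibniz rule.

For any lattice $\Gamma$, pointwise multiplication on $\Gamma\backslash G$, with its invariant probability measure, gives systems of both kinds; in the first case take $\mathcal D=L^\infty$. Here $S_p$ is the space of holomorphic cusp forms of weight $2p$, so that
$$
\dim S_p<\infty\quad\text{for every }p\ge2. \tag{F}
$$
Our aim is to show that there are no other systems satisfying (F).

Kravchuk, Mazáč and Pal [8] derived nearly sharp bounds for the first eigenvalue of compact hyperbolic orbifolds from the crossing equations among holomorphic forms. Bonifacio, Mazáč and Pal [5, Open Problem 8.1] raised, in dimension three, the question whether such equations are complete. For $\mathrm{PSL}(2,\mathbb R)$, Adve [1] proved that every nontrivial solution with discrete spectrum comes from a cocompact lattice. Discreteness means that $H$ is a direct sum of irreducible representations, only finitely many of which have their Casimir eigenvalue in any bounded set. It fails as soon as there is a cusp.

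We share with [1] the plan of constructing a commutative $C^*$-algebra and then identifying its spectrum. In the presence of cusps, however, a vector of bounded frequency need not be bounded, or even lie in $L^4$. We therefore build the algebra from holomorphic vectors only, and prove afterwards that they generate the rest of the spectrum. Condition (F) is in force in Sections 3–8.

**3.** Consider a full system with $H\ne\mathbb C1$. We shall extract from it a holomorphic system with $\mathcal N\ne\mathbb C1$.

Put $\|\alpha\|_4=\|\alpha\bar\alpha\|^{1/2}$. By crossing,
$$
\|\alpha\beta\|^2=\langle\alpha\bar\alpha,\beta\bar\beta\rangle\le\|\alpha\|_4^2\|\beta\|_4^2 .
$$
It follows that $\|\cdot\|_4$ is a $G$-invariant norm dominating $\|\cdot\|$. Multiplication extends to the completion $\mathcal B$ of $\mathcal D$. If $\alpha\in\mathcal B$ has image $0$ in $H$, then $(\alpha\bar\alpha,\gamma)=(\alpha,\bar\alpha\gamma)=0$ for all $\gamma\in\mathcal D$, so that $\alpha=0$. Thus $\mathcal B\subset H$.

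The action of $G$ on $\mathcal B$ is strongly continuous. Indeed, as $x\to1$,
$$
(\alpha\cdot\pi(x)\alpha,\gamma)=(\pi(x)\alpha,\alpha\gamma)\to(\alpha^2,\gamma),\qquad
\|\alpha\cdot\pi(x)\alpha\|^2=\langle\alpha\bar\alpha,\pi(x)(\alpha\bar\alpha)\rangle\to\|\alpha^2\|^2 .
$$
Hence $\alpha\cdot\pi(x)\alpha\to\alpha^2$ in $H$, and $\|\pi(x)\alpha-\alpha\|_4^2=\|(\pi(x)\alpha-\alpha)^2\|\to0$.

The smooth vectors $\mathcal B^\infty$ of $\mathcal B$ are therefore dense. Their products lie in $H^\infty$ and obey the Leibniz rule. The subspace $\pi(\psi_p)\mathcal B$ of $\mathcal B$ is dense in $S_p$, and so equals $S_p$ by (F). Since $h=\pi(\omega)h$ for $h\in S_p$, we get $\mathcal N\subset\mathcal B^\infty$. This gives a holomorphic system.

To see that some $S_p$ is nonzero, we choose two vectors in advance and apply the Casimir element to their product. Test vectors of this sort are a familiar device for triple products and mean values of $L$-functions; see [4] and [9, Sections 3–5].

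As $G$ is simple and acts nontrivially, neither $\mathbf e$ nor $\mathbf f$ annihilates $\mathcal B^\infty$. Both are skew-symmetric. After scaling, and conjugating if necessary, we thus find $\alpha,\beta\in\mathcal B^\infty$ with $\langle\mathbf e\alpha,\alpha\rangle=\langle\beta,\mathbf f\beta\rangle=i$. Put $T=\pi(\exp t\mathbf h)$ and $F=T^{-1}\alpha\cdot T\beta$. As $t\to+\infty$, we have $\mathbf hF=O(1)$ and
$$
\mathbf eF=e^t\,T^{-1}\mathbf e\alpha\cdot T\beta+O(e^{-t}),\qquad
\mathbf fF=e^t\,T^{-1}\alpha\cdot T\mathbf f\beta+O(e^{-t}).
$$
Crossing gives
$$
\langle\Delta F,F\rangle=\|\mathbf hF\|^2+\operatorname{Re}\langle\mathbf eF,\mathbf fF\rangle
=e^{2t}\operatorname{Re}\big(T^{-1}(\mathbf e\alpha\cdot\bar\alpha),\,T(\beta\cdot\overline{\mathbf f\beta})\big)+O(1).
$$
By Howe–Moore the last pairing tends to $i^2=-1$. Hence $\Delta$ is not nonnegative, and some $D_p^\pm$ with $p\ge2$ occurs. Conjugation interchanges the two signs, so $S_p\ne0$.

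**4.** In Sections 4–7 we work with an arbitrary holomorphic system such that $\mathcal N\ne\mathbb C1$. The first point is that products of any length are then available.

The space $\mathcal N$ is closed under multiplication. Indeed, if $f\in S_p$ and $f'\in S_{p'}$, then $F=R^if\cdot R^jf'$ has weight $2(q+m)$ and satisfies $L^{m+1}F=0$, where $q=p+p'$ and $m=i+j$. Now $L^mF\in S_q$, and $L^mR^m$ is a nonzero scalar on $S_q$. Subtracting an element of $R^mS_q$ replaces $(q,m)$ by $(q+1,m-1)$, and induction gives $F\in\mathcal N$.

Multiplication in $\mathcal N$ is associative, because $((ab)c,\bar d)=(ab,c\bar d)$ is symmetric in $a,b,c$ for all $a,b,c,d\in\mathcal N$.

Let $\mathcal A\subset H^\infty$ be the span of the vectors $a\bar b$ with $a,b\in\mathcal N$, and set
$$
(a\bar b)(c\bar d)=(ac)\overline{(bd)} .
$$
Crossing gives $\langle a\bar b,c\bar d\rangle=\langle ad,bc\rangle$. Hence $\langle uv,z\rangle=\langle u,\bar vz\rangle$ for arbitrary representatives of $u,v,z\in\mathcal A$, which shows that the product is well defined. Thus $\mathcal A$ is a commutative, associative algebra with involution, on which $\mathfrak g$ acts by derivations.

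Write $|u|^2=u\bar u$ and $\tau(u)=\langle u,1\rangle$. Then $\tau(u\bar v)=\langle u,v\rangle$, and $\tau(Yu)=0$ for $Y\in\mathfrak g$. For $n=1,2,4,\dots$ put
$$
\|u\|_{2n}=\tau(|u|^{2n})^{1/2n}=\|u^n\|^{1/n}.
$$
The Cauchy–Schwarz inequality and its iterates give
$$
\|uv\|_{2n}\le\|u\|_{4n}\|v\|_{4n},\qquad |\tau(u_1\cdots u_{2n})|\le\prod_i\|u_i\|_{2n}. \tag{3}
$$
The triangle inequality follows by binomial expansion, and these norms increase with $n$.

Let $E_n$ be the completion of $\mathcal A$ under $\|\cdot\|_{2n}$. The $2n$-linear form in (3) extends to $E_n$. If $u_1\in E_n$ has image $0$ in $H$, the form vanishes whenever $u_2,\dots,u_{2n}\in\mathcal A$. By continuity it vanishes whenever they lie in $E_n$, and so $u_1=0$. Thus $E_n\subset H$, and
$$
\mathcal C=\bigcap_nE_n
$$
is a Fréchet algebra containing $\mathcal A$ densely.

**5.** Next we show that $G$ acts on $\mathcal C$. This rests on the inequality
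$$
\|h_{j+1}\|_{2n}\le4n\,\|h_j\|_{2n}\qquad(h\in S_p,\ j\ge0). \tag{4}
$$
We may suppose $n\ge2$. Write $\alpha,\beta,\gamma$ for $h_j,h_{j+1},h_{j+2}$, and put
$$
A=\|\beta^{n-1}\alpha\|,\qquad B=\|\beta^n\|,\qquad C=\|\beta^{n-1}\gamma\| .
$$
Applying (1) to $\beta^n$, we get
$$
n^2\kappa_{j+1}^2C^2=n^2\kappa_j^2A^2+2n(p+j+1)B^2 .
$$
Since $\kappa_j\le\kappa_{j+1}$ and $2(p+j+1)\le\kappa_{j+1}^2$, this gives $C\le A+B$. On the other hand, $\tau(R(\alpha\beta^{n-1}\bar\beta^n))=0$ reads
$$
\kappa_jB^2=n\kappa_jA^2-(n-1)\kappa_{j+1}\,\tau\big(\alpha\bar\beta^{n-1}\cdot\gamma\beta^{n-2}\bar\beta\big).
$$
The last value of $\tau$ is at most $AC$ in modulus, and $\kappa_{j+1}\le2\kappa_j$. Hence $B^2\le3nA^2+2nAB$, which implies $B\le4nA$. As $A\le\|\alpha\|_{2n}\|\beta\|_{2n}^{n-1}$, we obtain (4).

A word of length $m$ in $R,L,W$ sends $h_j$ to a multiple of some $h_l$ with $l\le j+m$. The coefficient is at most $\prod_{i=1}^m(2p+j+i)\ll_{p,j}2^mm!$ in modulus. By (3), (4) and the Leibniz rule, such a word sends a given $u\in\mathcal A$ to an element of $E_n$ of norm
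$$
\ll_{u,n}(16n)^m(m+1)! .
$$
Thus there is a neighbourhood of $0$ in $\mathfrak g$, depending on $n$ but not on $u$, in which $\sum_mY^mu/m!$ converges absolutely in $E_n$. By Taylor's formula in $H$, its sum is $\pi(\exp Y)u$.

Multiplying such series, and using the Leibniz rule and $\tau\circ Y=0$, we find that $\pi(\exp Y)$ preserves $\|\cdot\|_{2n}$ and products on $\mathcal A$. It therefore maps $E_n$ isometrically into itself, and for $n\ge2$ it preserves products of elements of $E_n$. These elements $\exp Y$ generate $G$.

Consequently $G$ acts on $\mathcal C$ by automorphisms preserving every norm $\|\cdot\|_{2n}$. The elements of $\mathcal A$ are smooth vectors for this action. In particular the action is strongly continuous.

**6.** We come to the main estimate, which says that every holomorphic vector is bounded.

Let $\Sigma$ be the closure in $\mathcal C$ of the finite sums $\sum|z_i|^2$. This cone is stable under products and under $G$, and $\tau\ge0$ on it. Write $u\le v$ for $v-u\in\Sigma$, and $u\ll v$ if $u$ is at most a constant multiple of $v$. Note that $-v\le u\le v$ implies $u^2\le v^2$.

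Put $\varphi(x)=\|x\|^{-4}$. This function is integrable and bi-$K$-invariant. All its derivatives under left translation are $O(\varphi)$, and the first derivatives along $\mathbf h$ and $\mathbf v$ are at most $2\varphi$ in modulus. For $u\in\Sigma$, the vector
$$
U=\pi(\varphi)u\in\Sigma
$$
is thus smooth in $\mathcal C$ and has weight $0$. Moreover $\pm\mathbf hU\le2U$ and $\pm\mathbf vU\le2U$. Since also $\varphi(x^{-1}y)\le\|x\|^4\varphi(y)$, we have
$$
|LU|^2=(\mathbf hU)^2+(\mathbf vU)^2\le8U^2,\qquad \pi(x)U\le\|x\|^4U. \tag{5}
$$

Let $g\in S_p$ with $p\ge9$. As $L(gU)=g\,LU$, we get from (2) and (5)
$$
\|gU\|^2\le\|P_p(gU)\|^2+\tfrac12\|gU\|^2 .
$$
With an orthonormal basis $\{f_i\}$ of $S_p$, which is finite by (F), it follows that
$$
\|gU\|^2\le2\sum_i|\langle U,\bar gf_i\rangle|^2\ll_g\|U\|^2, \tag{6}
$$
uniformly in $u\in\Sigma$.

Fix a continuous, compactly supported, bi-$K$-invariant function $\chi\ge0$ with $\chi(1)>0$. We need the mean value inequality
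$$
|h|^2\ll q\,\pi(\chi)|h|^2\qquad(h\in S_q), \tag{7}
$$
with a constant depending only on $\chi$. If $z_0$ is a $K$-Fourier component of $z\in\mathcal C$, expanding $\int_K|\pi(k)(z-z_0)|^2dk\ge0$ gives $|z_0|^2\le\int_K\pi(k)|z|^2dk$. We apply this to the component of weight $2q$ of $z=\pi(x)h$ and integrate against $\chi$. We obtain
$$
\pi(\chi)|h|^2\ge|h|^2\int_G\chi(x)\cosh^{-4q}(r(x)/2)\,dx .
$$
The region $r(x)\le q^{-1/2}$ contributes $\gg1/q$ to the integral, which proves (7).

Now take a vector $f$ in any of the spaces $S_q$. Put $g=f^8$, $v=|g|^2$, and
$$
J_l=\|\pi(\chi)v^l\|^2\qquad(l\ge1).
$$
We claim that $J_{l+1}\ll J_l$ uniformly in $l$. Let $u=v^l$, $U=\pi(\varphi)u$ and $\chi'=\chi*\chi$. Both $\chi$ and $\chi'$ are invariant under inversion and are $O(\varphi)$. Using $2v\cdot\pi(x)v\le v^2+\pi(x)v^2$, we get
$$
J_{l+1}=\int_G\chi'(x)\,\tau\big(vu\cdot\pi(x)(vu)\big)\,dx
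\le\tau\big(v^2u\cdot\pi(\chi')u\big)\ll\tau(v^2uU).
$$
Next apply (7) to $v^2=|g^2|^2$, then the second inequality in (5), and finally (6) with $g^2$ in place of $g$:
$$
\tau(v^2uU)\ll\tau\big(v^2\cdot\pi(\chi)(uU)\big)\ll\tau\big(v^2U\cdot\pi(\chi)u\big)\ll\tau(v^2U^2)=\|g^2U\|^2\ll\|U\|^2 .
$$
Since $\varphi\ll\varphi*\chi$, we have $U\ll\pi(\varphi)\pi(\chi)u$. Hence $\|U\|^2\ll J_l$, which proves the claim.

Applying (7) to $h=g^l$, we now find $\|f^{16l}\|=\|v^l\|\ll lJ_l^{1/2}$, which grows at most exponentially in $l$. Therefore
$$
\|f\|_\infty:=\sup_n\|f\|_{2n}<\infty . \tag{8}
$$

**7.** We can now produce the lattice. By (3) and the identity $\|u\bar u\|_{2n}=\|u\|_{4n}^2$, the elements of $\mathcal C$ with $\|u\|_\infty<\infty$ form a commutative $C^*$-algebra. The group $G$ acts on it isometrically.

By (8) and the relation $h=\pi(\omega)h$, each $h\in S_p$ is a smooth vector for this norm. So are the $h_j$ and their translates. The $K$-Fourier series of $\pi(x)h_j$ therefore converges in this norm, and its terms are multiples of the $h_l$. Hence the closure of $\mathcal A$ under $\|\cdot\|_\infty$ is a separable, unital, $G$-stable $C^*$-algebra, on which the action is strongly continuous.

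By Gelfand's theorem this algebra is $C(X)$, where $X$ is a compact metrizable space with a continuous action $\xi\mapsto\xi x$ of $G$. The functional $\tau$ is given by an invariant probability measure $\mu$. The closure $H_0$ of $\mathcal A$ in $H$ is thereby identified with $L^2(X,\mu)$. The measure $\mu$ is ergodic, since the only invariant vectors are the constants.

Choose $p\ge2$ with $S_p\ne0$, and put $k(\xi,\eta)=\sum_if_i(\xi)\overline{f_i(\eta)}$, with $\{f_i\}$ an orthonormal basis of $S_p$. The relation $P_p=\pi(\psi_p)$ says that
$$
\iint k(\xi,\eta)v(\xi)u(\eta)\,d\mu(\xi)d\mu(\eta)=\iint\psi_p(x)v(\xi)u(\xi x)\,dx\,d\mu(\xi)
$$
for $u,v\in C(X)$. Thus the nonzero measure $k\,d\mu\,d\mu$ is carried by the $\sigma$-compact set $\{(\xi,\xi x):\xi\in X,\ x\in G\}$. By Fubini's theorem some orbit has positive measure, and by ergodicity it has measure one.

Let $\Gamma$ be the stabilizer of a point of this orbit. The orbit map is a Borel isomorphism from $\Gamma\backslash G$ onto the orbit, so $\Gamma\backslash G$ carries an invariant probability measure. By Borel's density theorem [6], a closed subgroup with this property is Zariski dense. Its Lie algebra is then an ideal of $\mathfrak g$. Since $H_0\ne\mathbb C1$, this ideal is zero. Hence $\Gamma$ is a lattice, and
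$$
H_0=L^2(\Gamma\backslash G).
$$
Products in $\mathcal A$ are pointwise products. The space $S_p$ consists of the square-integrable holomorphic forms of weight $2p$, that is, of the cusp forms.

**8.** We return to the full system of Section 3 and prove that $H_0=H$. Let $Q$ be the orthogonal projection onto $H_0$, and put $Q'=I-Q$. Both commute with $G$ and with conjugation. Since $H_0$ contains every copy of $D_p^\pm$ with $p\ge2$, we have $\Delta\ge0$ on $Q'H$.

For $a,b,c\in\mathcal N$ and $\beta\in\mathcal B$, crossing gives $(a\beta,b\bar c)=(ab,\bar c\beta)=((ab)\bar c,\beta)$. This means that
$$
Q(a\beta)=a\cdot Q\beta, \tag{9}
$$
with the pointwise product on the right. Since also $\|a\beta\|^2=\langle|a|^2,\beta\bar\beta\rangle$, we get
$$
\|Q'(a\beta)\|^2=\int|a|^2\rho_\beta\,d\mu,\qquad \rho_\beta=Q(\beta\bar\beta)-|Q\beta|^2. \tag{10}
$$
The function $\rho_\beta$ is integrable on $\Gamma\backslash G$, and $\rho_{\pi(x)\beta}=\pi(x)\rho_\beta$. If $\beta\in\mathcal B^\infty$ it is also continuous, because smooth vectors in $L^2(\Gamma\backslash G)$ are smooth functions.

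Fix $0\ne f\in S_p$. For $\beta\in\mathcal B^\infty$ and $l\ge1$, put $F=Q'(f^l\beta)$. The inequality $\langle\Delta F,F\rangle\ge0$ gives
$$
\|(W-\tfrac12)F\|\le\|LF\|+\tfrac12\|F\| .
$$
As $WF=lpF+Q'(f^lW\beta)$ and $LF=Q'(f^lL\beta)$, it follows that
$$
(lp-1)\|Q'(f^l\beta)\|\le\|Q'(f^lL\beta)\|+\|Q'(f^lW\beta)\| . \tag{11}
$$

The cusp form $f$ vanishes at infinity. Hence the probability densities $w_l=|f|^{2l}/\|f^l\|^2$ tend to zero uniformly outside a fixed compact set. There are therefore a subsequence and a compactly supported probability measure $\nu$ such that $\int w_l\rho\,d\mu\to\int\rho\,d\nu$ for every continuous integrable $\rho$. Divide (11) by $\|f^l\|$ and use (10). The right side stays bounded along the subsequence, whence
$$
\int\rho_\beta\,d\nu=0\qquad\text{for every }\beta\in\mathcal B^\infty .
$$

Replace $\beta$ by $\pi(xy)\beta$ and integrate against $\chi(x)\,dx$. This gives
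$$
\int w\cdot\pi(y)\rho_\beta\,d\mu=0\qquad(y\in G),
$$
where $w$, the density of $\nu*\chi$, is bounded and has positive integral. Let $y\to\infty$. Approximating $\rho_\beta$ in $L^1$ by bounded functions and applying Howe–Moore, we get $\int\rho_\beta\,d\mu=0$. By (10) with $a=1$, this says that $Q'\beta=0$. Since $\mathcal B^\infty$ is dense, $H=H_0$.

It remains to identify the multiplication. For $\alpha,\beta\in\mathcal B$ and $a,b\in\mathcal N$, crossing and (9) give
$$
(\alpha\beta,a\bar b)=(a\alpha,\bar b\beta)=\int a(\xi)\overline{b(\xi)}\,\alpha(\xi)\beta(\xi)\,d\mu(\xi).
$$
As $\mathcal A$ is dense in $C(X)$, the given product $\alpha\beta$ agrees almost everywhere with the pointwise product.

**9.** We next show that (F) cannot be dropped. By Berg, Christensen and Jensen [3], and independently Schmüdgen [10], there exist a linear functional $\tau_0$ on $\mathbb C[s,t]$ and a real polynomial $M$, nonnegative on $\mathbb R^2$, such that
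$$
\tau_0(1)=1,\qquad \tau_0(P\bar P)\ge0\ \text{ for all }P,\qquad \tau_0(M)<0 .
$$
Let $A_0$ be the quotient of $\mathbb C[s,t]$ by the ideal of null vectors. Take a torsion-free cocompact lattice $\Lambda$, and form the algebraic tensor product $A=\bigotimes_{\lambda\in\Lambda}A_0$ with the product functional. The group $\Lambda$ acts by shifts on $A$ and on its Hilbert completion $V$. For $u,v\in A$ we have $\langle\lambda u,v\rangle=\langle u,1\rangle\langle1,v\rangle$ for all but finitely many $\lambda$. Hence the invariant vectors of $V$ are the constants.

Let $H$ be the induced representation. It consists of the functions $\alpha:G\to V$ with $\alpha(\lambda x)=\lambda\alpha(x)$ which are square integrable over $\Lambda\backslash G$. Let $\mathcal D$ consist of those continuous $\alpha$ which map each compact set into a finite-dimensional subspace of $A$. Multiplication in $A$ makes $\mathcal D$ a full system, and even an algebra.

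Choose a nonzero $\eta\in C_c(G)$, $\eta\ge0$, whose support is disjoint from its other $\Lambda$-translates. For $P\in A_0$, placed in the factor indexed by the identity, put
$$
\alpha_P(x)=\sum_{\lambda\in\Lambda}\eta(\lambda^{-1}x)\,\lambda P .
$$
Let $d=\deg M$, which is even, and let $\tilde M(s,t,z)=z^dM(s/z,t/z)$. This polynomial is nonnegative on $\mathbb R^3$, and the vectors $\alpha_s,\alpha_t,\alpha_1$ are real. Nevertheless
$$
\big\langle\tilde M(\alpha_s,\alpha_t,\alpha_1),1\big\rangle=\frac{\tau_0(M)}{\operatorname{vol}(\Lambda\backslash G)}\int_G\eta(x)^d\,dx<0 .
$$
This is impossible for pointwise multiplication on a probability space.

**10.** The preceding sections establish the following result.

**Theorem.** *Let $H$ be as in Section 1, and suppose that $\dim S_p<\infty$ for every $p\ge2$.*

(i) *If $H\ne\mathbb C1$ carries a full system, then there are a lattice $\Gamma$ in $G$ and a unitary $G$-isomorphism*
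$$
H\simeq L^2(\Gamma\backslash G)
$$
*which preserves $1$ and conjugation, and turns the given multiplication into pointwise multiplication.*

(ii) *If $H$ carries a holomorphic system and some $S_p$ is nonzero, then the same conclusion holds for the closed span $H_0$ of $\mathcal N\cdot\overline{\mathcal N}$ in place of $H$.*

*In both cases $S_p$ becomes the space of cusp forms of weight $2p$ for $\Gamma$, and every lattice, cocompact or not, arises in this way. Without the finiteness assumption there are full systems which are not given by pointwise multiplication on any probability space.*

Part (i) contains the converse theorem for multiplicative representations in [1, Section 1.2]. There the multiplication is defined on the algebraic sum of the $K$-finite parts of the irreducible constituents, and is assumed to be equivariant only under $\mathfrak g$. For $n=2$, however, the proof of (4) involves only four factors, and it applies in any irreducible representation once the absolute value of the weight is large. The power series argument of Section 5 then makes the completion under $\|\cdot\|_4$ a full system. Discreteness of the spectrum implies (F), and it forces $\Gamma$ to be cocompact.

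In our setting nothing is assumed about the principal and complementary series. That they consist of a discrete part and finitely many families of Eisenstein series is a consequence of crossing and (F). Part (ii) goes beyond the theorem of [1] for compact surfaces too. It uses only equations whose four external vectors belong to the discrete series, which is the type of equation employed in [8].

As an application, we obtain a characterization of the modular group: *a full system which satisfies* (F)*, has $S_2=S_3=S_4=0$, and does not have discrete spectrum is $L^2(\mathrm{PSL}(2,\mathbb Z)\backslash G)$.* Indeed, $\Gamma$ then has $c\ge1$ cusps. If $\gamma$ is its genus and $e_i$ are its elliptic orders, then
$$
\dim S_p=(2p-1)(\gamma-1)+(p-1)c+\sum_i\lfloor p(1-1/e_i)\rfloor\qquad(p\ge2).
$$
The vanishing at $p=2$ makes $\Gamma$ a triangle group. The vanishing at $p=3$ and $p=4$ then forces the signature $(2,3,\infty)$.
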